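\documentclass[a4paper,12pt]{article}
\title{{\bf Super rigidity of nodal rational curves \\ on the quintic 3-fold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\overline{M}}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\GW}{\mathop{\rm GW}\nolimits}
\newcommand{\Spec}{\mathop{\rm Spec}\nolimits}

\begin{document}
\maketitle

\begin{abstract}
A general quintic 3-fold contains $17{,}601{,}000$ rational plane quintics
with six nodes. Their multiple covers prevent the instanton numbers from
being the numbers of rational curves. We prove that, on a very general
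quintic, these curves are $0$-super rigid: no genus zero cover, of any
degree, can be moved off the curve even infinitesimally. The proof
degenerates their normal bundles to those of curves on K3 fibers.
Consequently their multiple cover contributions are well defined in all
degrees, and we compute these contributions up to degree $25$.
\end{abstract}

\section{Introduction}
Multiple cover formulas for a nodal rational curve in a Calabi-Yau 3-fold
are usually derived by assuming that the curve is super rigid. In this paper
we prove this assumption in the example which motivated it, the nodal
rational curves on the quintic 3-fold. There are two ingredients: a linear
criterion for rigidity which applies to all the stable maps, including those
with ramified nodes or contracted components, and a degeneration of normal
bundles after which the criterion follows from the residue theorem.
We work over $\CC$.

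\subsection{Multiple covers of nodal curves}
Let $X \subset \PP^4$ be a smooth quintic 3-fold, and $\M(X, d)$ the moduli
stack of unpointed genus zero stable maps of degree $d$. The
\textit{instanton numbers} $n_d$ are defined by
\begin{align}\label{instanton}
\int_{[\M(X, d)]^{\rm vir}} 1 = \sum_{j|d} \frac{1}{j^3}\, n_{d/j}.
\end{align}
If the rational curves on $X$ were smooth and disjoint, with normal bundles
$\oO(-1)^{\oplus 2}$, then $n_d$ would be the number of those of degree $d$.
However Vainsencher~\cite{Vai} found that a general $X$ contains
$17{,}601{,}000$ irreducible plane quintics with six nodes.
(See also~\cite[Theorem~4.3]{KP}.) We call them \textit{Vainsencher curves}.
A tree of rational curves can cover such a curve by changing branches at
the nodes. As Pandharipande observed, this produces a correction to
$n_{10}$. (cf.~\cite[Section~9.2]{CK}.)

In order to speak of the contribution of a curve $C \subset X$, one has to
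know that its covers are separated from the other stable maps. Following
Bryan-Katz-Leung~\cite{BKL}, we say that $C$ is \textit{$0$-super rigid} if
the genus zero stable maps to $C$ form an open substack of the stack of
stable maps to $X$. Conditions of this kind are hypotheses in the
computations of Gromov-Witten invariants of nodal curves in~\cite{BKL},
\cite{BP}, and of generalized Donaldson-Thomas invariants
in~\cite[Section~5]{Tod}.

These conditions are regarded as genericity conditions on the normal bundle.
But the normal bundle of a Vainsencher curve is always
$\oO_C(1)^{\oplus 2}$, which has six independent sections and is far from
generic. In the case of the normalization $\PP^1 \to C$, the rigidity was
checked by Cox-Katz~\cite[Section~9.2]{CK} with a computer, and the double
covers are studied there as well. To our knowledge, the covers of higher
degrees have not been treated.

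\subsection{Main result}
We say that a property holds for a \textit{very general} quintic if it
holds outside a countable union of proper closed subsets of the space of
quintics. We prove the following:

\begin{thm}{\bf [Theorem~\ref{thm:quintic}]}\label{thm:main}
Let $X \subset \PP^4$ be a very general quintic 3-fold. Then every
Vainsencher curve on $X$ is $0$-super rigid.
\end{thm}

The theorem is deduced from a result on rank two bundles over nodal rational
curves with any numbers of nodes and components.
(cf.~Theorem~\ref{thm:degen}.) We give the following applications in
Section~\ref{sec:apply}, where $X$ is very general:
\begin{itemize}
\item The $k$-fold covers of a Vainsencher curve make a well defined
contribution $m_k$ to $n_{5k}$ for every $k$. It is a sum over trees of
$\PP^1$, and
\begin{align*}
m_1=1, \quad m_2=6, \quad m_3=66, \quad m_4=946, \quad m_5=15961.
\end{align*}
(cf.~Theorem~\ref{thm:numbers}.)
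\item Let $f$ be a genus zero stable map to $X$ of any degree, whose reduced
image has degree at most $11$. Then no deformation of $f$ leaves this image.
(cf.~Corollary~\ref{cor:eleven}.)
\item The strong form of the Clemens conjecture, which only concerns reduced
curves, determines the stack $\M(X, d)$. It implies that $X$ contains
exactly $n_{5k}-17601000\, m_k$ rational curves of degree $5k$ for $k\ge 2$.
(cf.~Corollary~\ref{cor:count}.)
\end{itemize}
We do not prove the Clemens conjecture, and it is only used in the last item.
Also we evaluate $m_k$ only for $k \le 5$.

\subsection{Idea for immersed trees}
Let $C \subset X$ be a Vainsencher curve with normal bundle $N$. At each
node $\nu$ there is a linear form $\ell_{\nu}$ on $N|_{\nu}$, which measures
the smoothing of the node. Suppose that
\begin{align*}
f \colon T \to C
\end{align*}
is an immersion from a tree of $k$ copies of $\PP^1$. A first order
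deformation of $f$ is a section of $f^{\ast}N$ which is killed by
$\ell_{\nu}$ at every smooth point of $T$ lying over a node $\nu$. This is a
square linear system of size $10k+2$. So we have to show that infinitely
many determinants, one for each $f$, are non-zero.

This would be easy if $C$ lay on a fiber of a K3 fibration. In that case we
have an exact sequence
\begin{align}\label{intro:K3}
0 \to \omega_C \to N \to \oO_C \to 0.
\end{align}
A solution of the linear system consists of a constant $c$ and a meromorphic
one form on $T$. The residues of the form add up to $-ck\lambda$, where
$\lambda \in H^1(\omega_C)=\CC$ is the class of (\ref{intro:K3}). If
$\lambda \neq 0$, then $c=0$, and the form vanishes because $T$ has genus
zero.

On the quintic, we have instead a sequence in the opposite direction,
\begin{align}\label{intro:opp}
0 \to \oO_C \to \oO_C(1)^{\oplus 2} \to \omega_C \to 0.
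\end{align}
Let $\xi$ be its class and take $\eta \in H^0(\omega_C)$. The key point is
that the middle term of (\ref{intro:opp}) degenerates to the extension
(\ref{intro:K3}) of class $-\xi\eta^2$. Along this degeneration the bundle
stays isomorphic to $\oO_C(1)^{\oplus 2}$ until the limit, and only the
forms $\ell_{\nu}$ move. These forms can be prescribed freely by changing
the quintic containing $C$.

\subsection{General stable maps and related works}
For a general stable map, first order deformations do not suffice, since the
stack of stable maps to $C$ is singular. We attach an integer to each
connected component of the preimage of a node, and show that a component
with non-zero integer imposes the condition $\ell_{\nu}=0$ at every order.
This is an infinitesimal version of the matching condition on contact orders
in degeneration formulas~\cite{Li}.

The use of K3 fibers which do not deform to first order goes back to
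Bryan-Leung~\cite{BL}, and our residue argument is a local form of the usual
semiregularity argument. The reduction to trees in
Subsection~\ref{subsec:trees} follows the covering arguments of~\cite{BKL}
and~\cite{Tod}. For generic almost complex structures, super rigidity is a
theorem of Wendl~\cite{Wen}. It does not apply to the complex structure of a
quintic, and its algebraic analogue fails in higher genus~\cite{BP2}.

\section{Stable maps to nodal rational curves}
In this section, we translate super rigidity into linear algebra. By a
\textit{nodal rational curve} we mean a connected reduced projective curve
$C$ with at worst nodes, whose irreducible components $C_1, \cdots, C_n$
have normalizations $\PP^1$. We write $g=h^0(\omega_C)$. A \textit{cycle} is
a non-zero sum $\gamma=\sum k_i[C_i]$ with $k_i \in \mathbb{Z}_{\ge 0}$.

\subsection{Super rigidity}
Let $\M(C, \gamma)$ be the proper Deligne-Mumford stack of genus zero stable
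maps $f \colon T \to C$ with $f_{\ast}[T]=\gamma$. Suppose that $C$ is
embedded into a smooth quasi-projective 3-fold $X$, and let $\beta$ be the
class of $\gamma$ in $X$. We have the closed immersion
\begin{align}\label{closed}
\M(C, \gamma) \hookrightarrow \M(X, \beta).
\end{align}

\begin{defi}
We say that $C \subset X$ is $\gamma$-rigid if (\ref{closed}) is an open
immersion, and $0$-super rigid if it is $\gamma$-rigid for every cycle
$\gamma$.
\end{defi}

\begin{lem}\label{lem:const}
In an algebraic family of pairs $C \subset X$ with $X$ projective, the locus
where $C$ is $\gamma$-rigid is constructible.
\end{lem}
\begin{proof}
Let $M' \subset M$ be the relative version of (\ref{closed}). By generic
flatness, after stratifying the base we may assume that $M'$ is flat over
it. Then the ideal $J$ of $M'$ restricts to the ideal of $M'_b \subset M_b$
on each fiber. By Nakayama's lemma, $M'_b$ fails to be open in $M_b$ exactly
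when it meets the support of $J/J^2$.
\end{proof}

\subsection{Clusters and their indices}\label{subsec:cluster}
At each node $\nu \in C$, we fix an analytic identification of $C$ with
$\{xy=0\}$. We call $\{y=0\}$ the positive branch and $\{x=0\}$ the negative
branch. A local generator $\omega_{\nu}$ of $\omega_C$ is given by $dx/x$ on
the former and by $-dy/y$ on the latter.

Let $f \colon T \to C$ be a genus zero stable map. A \textit{cluster} over
$\nu$ is a connected component $Z$ of $f^{-1}(\nu)$. It is either a point or
a tree of contracted components. A small neighborhood $W$ of $Z$ in $T$ is
obtained by attaching discs to $Z$, and $f$ maps each disc onto one of the
two branches. We call these discs the \textit{legs} of $Z$. Let $r^{+}(Z)$,
$r^{-}(Z)$ be the sums of the ramification indices of the legs over the
positive and the negative branch respectively. The \textit{index} of $Z$ is
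\begin{align}\label{index}
\iota(Z) = r^{+}(Z)-r^{-}(Z)
=\frac{1}{2\pi \sqrt{-1}} \int_{\partial W} f^{\ast}\omega_{\nu}.
\end{align}

Let $A$ be a local Artin $\CC$-algebra, $T_A$ a flat deformation of $T$ over
$A$, and $W_A \subset T_A$ the analytic open subspace supported on $W$. We
will need the following lemma, which is proved in Section~\ref{sec:trace}.

\begin{lem}\label{lem:key}
Let $\phi$, $\psi$ be functions on $W_A$ which restrict to $x \circ f$,
$y \circ f$ on $W$.

(i) Suppose that $\phi\psi=\epsilon \sigma$, where
$0 \neq \epsilon \in \mathfrak{m}_A$ satisfies $\epsilon\,\mathfrak{m}_A=0$
and $\sigma$ is a function on $W$. Then $\iota(Z)\, \sigma(Z)=0$.

(ii) Suppose that $\phi\psi=0$ and $r^{-}(Z)=0$. Then $\psi=0$.
\end{lem}

\subsection{Framed bundles}
\begin{defi}
A framed bundle on $C$ is a pair $(N, \ell)$, where $N$ is a rank two vector
bundle and $\ell=(\ell_{\nu})$ is a collection of non-zero linear forms
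$\ell_{\nu} \colon N|_{\nu} \to \CC$, one for each node $\nu$.
\end{defi}

Let $f \colon T \to C$ be a genus zero stable map. A section $s$ of
$f^{\ast}N$ takes a constant value $s(Z) \in N|_{\nu}$ along a cluster $Z$
over $\nu$. We set
\begin{align*}
V(f)=\{ s \in H^0(T, f^{\ast}N) :
\iota(Z)\, \ell_{\nu}(s(Z))=0 \mbox{ for all clusters } Z \}.
\end{align*}
This space is not changed by rescaling the forms $\ell_{\nu}$.

\begin{defi}
A framed bundle is $\gamma$-rigid if $V(f)=0$ for all $f \in \M(C, \gamma)$.
\end{defi}

Suppose that $C$ is embedded into a smooth 3-fold $X$, with ideal $I$. At a
node $\nu$, we can extend $x, y$ to coordinates $(x, y, z)$ on $X$ such that
$I=(xy, z)$. The normal sheaf $N_{C/X}=(I/I^2)^{\vee}$ is a rank two bundle,
and the kernel of the map
\begin{align}\label{framing}
I/\mathfrak{m}_{\nu}I \to \mathfrak{m}_{\nu}/\mathfrak{m}_{\nu}^2
\end{align}
is the line spanned by $xy$. We take $\ell_{\nu}$ to be a generator of this
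line, and call $(N_{C/X}, \ell)$ the \textit{framed normal bundle}.

\begin{prop}\label{prop:criterion}
If the framed normal bundle is $\gamma$-rigid, then $C \subset X$ is
$\gamma$-rigid.
\end{prop}
\begin{proof}
Let $f_A \colon T_A \to X$ be a deformation of $f \in \M(C, \gamma)$ over a
local Artin algebra $A$. It is enough to show that $f_A$ factors through
$C$, since (\ref{closed}) is then \'etale. We use induction on the length of
$A$. Take $0 \neq \epsilon \in \mathfrak{m}_A$ with
$\epsilon\, \mathfrak{m}_A=0$. By the inductive assumption, the pull-back by
$f_A$ sends $I$ into $\epsilon\, \oO_{T_A} \cong \oO_T$. This map is
$\oO_X$-linear and kills $I^2$, so it defines
\begin{align*}
s \in H^0(T, f^{\ast}N_{C/X}), \qquad f_A^{\ast}h=\epsilon\, s(h)
\ \mbox{ for } h \in I.
\end{align*}
Near a cluster $Z$, we apply Lemma~\ref{lem:key} (i) to $\phi=f_A^{\ast}x$,
$\psi=f_A^{\ast}y$ and $\sigma=s(xy)$. Since $\sigma(Z)=\ell_{\nu}(s(Z))$,
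we obtain $s \in V(f)$. Hence $s=0$, and $f_A$ factors through $C$.
\end{proof}

\section{Rigidity of framed bundles}
In this section we fix a nodal rational curve $C$, and construct
$\gamma$-rigid framings on a class of bundles containing the one in
(\ref{intro:opp}).

\subsection{Openness of rigidity}
\begin{lem}\label{lem:open}
Let $(N_t, \ell_t)$ be a holomorphic family of framed bundles on $C$,
parameterized by a complex manifold $B$. Then the set of $t \in B$ for which
$(N_t, \ell_t)$ is $\gamma$-rigid is open in the analytic topology.
\end{lem}
\begin{proof}
Suppose that $t_j \to t$, and that for each $j$ there are
$f_j \in \M(C, \gamma)$ and $0 \neq s_j \in V(f_j)$ with respect to
$(N_{t_j}, \ell_{t_j})$. By properness, we may assume that the maps
$f_j \colon T_j \to C$ converge to some $f \colon T \to C$ in a local chart
$M$ of $\M(C, \gamma)$.

By Grauert's theorem, near $(f, t) \in M \times B$ there is a map of trivial
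bundles $K^0 \to K^1$ whose kernel computes, after any base change, the
sections of the pulled back bundle on the universal curve. In particular,
there is a universal section over the subspace of the total space of $K^0$
defined by this kernel. We normalize $s_j$ to have norm one in $K^0$.
Passing to a subsequence, the $s_j$ converge to a non-zero section $s$ of
$f^{\ast}N_t$.

It remains to show that $s \in V(f)$. Let $Z$ be a cluster of $f$ over $\nu$
with $\iota(Z) \neq 0$, and $W$ its neighborhood as in
Subsection~\ref{subsec:cluster}. The loops $\partial W$ deform to loops in
$T_j$, which bound a region $W_j$. For large $j$, the image $f_j(W_j)$ lies
in the chart at $\nu$ and $f_j(\partial W_j)$ avoids $\nu$. By the residue
theorem,
\begin{align*}
\sum_{Z' \subset W_j} \iota(Z')
=\frac{1}{2\pi \sqrt{-1}} \int_{\partial W_j} f_j^{\ast}\omega_{\nu},
\end{align*}
where $Z'$ runs over the clusters of $f_j$ in $W_j$. By (\ref{index}), the
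right hand side tends to $\iota(Z)$. Hence for large $j$ there is a point
$z_j \in W_j$ on a cluster of non-zero index, and
$\ell_{t_j, \nu}(s_j(z_j))=0$. The points $z_j$ accumulate at a point of
$Z$, so $\ell_{t, \nu}(s(Z))=0$.
\end{proof}

\subsection{Framed bundles of K3 type}
\begin{defi}
A framed bundle $(N, \ell)$ is of K3 type if it is equipped with an exact
sequence
\begin{align*}
0 \to \omega_C \to N \stackrel{a}{\to} \oO_C \to 0
\end{align*}
such that each $\ell_{\nu}$ is non-zero on $\omega_C|_{\nu}$.
\end{defi}

Given such a bundle, we pull it back to the normalization of $C_i$, and take
the subsheaf $N_i$ of sections killed by the forms $\ell_{\nu}$ at the points
over the nodes. It fits into an exact sequence
\begin{align}\label{ext:Ni}
0 \to \omega_{\PP^1} \to N_i \to \oO_{\PP^1} \to 0.
\end{align}
Let $\lambda_i \in H^1(\omega_{\PP^1})=\CC$ be its class. It is computed as
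follows. We choose a finite set $P$ of smooth points of $C$ which meets every
component. Since $C \setminus P$ is affine, there is a meromorphic section
$e$ of $N$ with poles in $P$, such that $a(e)=1$ and $\ell_{\nu}(e)=0$ for
all $\nu$. Near $p \in P$ we write $e=e_p+\pi_p$, where $e_p$ is holomorphic
with $a(e_p)=1$, and $\pi_p$ is a meromorphic one form. The section $e$ is a
meromorphic splitting of (\ref{ext:Ni}). So, fixing the sign convention, we
have
\begin{align}\label{lambda}
\lambda_i=\sum_{p \in P \cap C_i} \Res_p \pi_p.
\end{align}

\begin{prop}\label{prop:K3}
Let $(N, \ell)$ be of K3 type, and $\gamma=\sum k_i[C_i]$ a cycle with
$\sum k_i\lambda_i \neq 0$. Then $(N, \ell)$ is $\gamma$-rigid.
\end{prop}
\begin{proof}
We rescale the framing so that $\ell_{\nu}(\omega_{\nu})=1$. Take
$f \colon T \to C$ in $\M(C, \gamma)$ and $s \in V(f)$. The function
$c=a(s)$ on $T$ is constant. Let $T'$ be the disjoint union of the
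non-contracted components of $T$. On $T'$, the difference $s-cf^{\ast}e$ is
a meromorphic section of $f^{\ast}\omega_C$. By pulling back differentials,
it gives a meromorphic one form $\alpha$ on $T'$, whose poles lie over $P$
and over the nodes.

At a point over $p \in P$ with ramification index $r$, the residue of
$\alpha$ is $-cr\Res_p\pi_p$. On a leg of a cluster $Z$ over $\nu$ with
ramification index $r$, the form $\alpha$ has at most a simple pole, with
residue
\begin{align}\label{res:leg}
\pm\, r\, \ell_{\nu}(s(Z)).
\end{align}
Here the sign is that of the branch, and we have used $\ell_{\nu}(e)=0$. The
sum of (\ref{res:leg}) over the legs of $Z$ is
$\iota(Z)\ell_{\nu}(s(Z))=0$. Hence by (\ref{lambda}), the residue theorem
on $T'$ gives
\begin{align*}
c\sum_{i=1}^{n} k_i\lambda_i=0.
\end{align*}
Therefore $c=0$, and $\alpha$ has poles only on the legs.

Consider the following graph. Its vertices are the clusters and the
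connected components of the complement of the clusters in $T$, and its edges
are the legs. It is a tree since $T$ is simply connected. We label the edges
by the residues (\ref{res:leg}). The labels around each vertex add up to
zero: we have just seen this at a cluster, and at the other vertices it is
the residue theorem. Removing the leaves one by one, we see that all the
labels vanish. So $\alpha$ is holomorphic on a union of copies of $\PP^1$,
hence zero. It follows that $s=0$ on $T'$. Since $s$ is constant along
connected contracted subcurves, we conclude that $s=0$.
\end{proof}

The name comes from the following situation. Suppose that
$C \subset S \subset X$, where $S$ is a smooth surface such that $\omega_S$
and $N_{S/X}$ are trivial along $C$. Then $N_{C/S} \cong \omega_C$. Taking
$z$ to be a local equation of $S$, we see that the framed normal bundle is of
K3 type. The positive branch at a node has the ideal $(y, z)$, so its normal
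bundle consists of the sections $s$ of the restriction of $N_{C/X}$ with
$s(xy)$ divisible by $x$. The same holds on the negative branch, and hence
$N_i$ is the normal bundle of the immersion $\PP^1 \to C_i \subset X$.
Propositions~\ref{prop:criterion} and~\ref{prop:K3} give the following:

\begin{cor}\label{cor:K3}
In the above situation, $C \subset X$ is $\gamma$-rigid whenever
$\sum k_i\lambda_i \neq 0$. In particular, if $C$ is irreducible and its
normalization has normal bundle $\oO(-1)^{\oplus 2}$, then $C \subset X$ is
$0$-super rigid.
\end{cor}

\subsection{Degeneration to K3 type}
\begin{thm}\label{thm:degen}
Let $C$ be a nodal rational curve of arithmetic genus $g$, and $N$ a rank two
bundle on $C$ with $\det N \cong \omega_C$. Suppose that the following
conditions hold:
\begin{itemize}
\item The bundle $N$ has a nowhere vanishing section.
\item We have $h^0(N) \le g$.
\end{itemize}
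Then for every cycle $\gamma$, the framings $\ell$ for which $(N, \ell)$ is
$\gamma$-rigid form a non-empty open subset of
$\prod_{\nu} N|_{\nu}^{\vee}$ in the analytic topology.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:open}, it is enough to find one such framing. The first
condition gives an exact sequence
\begin{align}\label{ext:opp}
0 \to \oO_C \to N \to \omega_C \to 0.
\end{align}
Let $P$ be as in the previous subsection, $U=C \setminus P$, and $D$ a union
of small discs around the points of $P$. The sequence (\ref{ext:opp}) splits
on $U$ and on $D$. So $N$ is obtained by gluing two copies of
$\oO \oplus \omega_C$ by
\begin{align}\label{glue}
u_D=u_U+\xi v_U, \qquad v_D=v_U.
\end{align}
Here $(u, v)$ denotes a section of $\oO \oplus \omega_C$, and $\xi$ is a
meromorphic vector field on $D$ with poles in $P$.

Since $h^0(N)<g+1$, the connecting map $H^0(\omega_C) \to H^1(\oO_C)$ of
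(\ref{ext:opp}) is non-zero. By Serre duality, this means that the symmetric
bilinear form $\sum_p \Res_p(\xi\eta\eta')$ in
$\eta, \eta' \in H^0(\omega_C)$ is non-zero. Hence there is
$\eta \in H^0(\omega_C)$ such that
\begin{align*}
\sum_{p \in P} \Res_p(\xi\eta^2)=-n,
\end{align*}
where $n$ is the number of the components of $C$. As $C$ is connected, the
residues at $P$ of a section of $\omega_C(P)$ can be any numbers with sum
zero. So we can choose $\rho \in H^0(\omega_C(P))$ satisfying
\begin{align}\label{rho}
\sum_{p \in P \cap C_i} \Res_p(\rho-\xi\eta^2)=1, \qquad 1 \le i \le n.
\end{align}

For $t \in \CC$, let $N_t$ be the bundle obtained by the gluing
\begin{align}\label{glue:t}
\begin{pmatrix} u'_D \\ v'_D \end{pmatrix}
=\begin{pmatrix} 1-t\xi\eta & t^2\xi \\ -\xi\eta^2 & 1+t\xi\eta \end{pmatrix}
\begin{pmatrix} u'_U \\ v'_U \end{pmatrix}.
\end{align}
The matrix has determinant one, so this is a holomorphic family of vector
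bundles. All the nodes lie in $U$, and we frame $N_t$ by
\begin{align*}
\ell_{\nu}(u'_U, v'_U)=\frac{v'_U-\rho\, u'_U}{\omega_{\nu}}(\nu).
\end{align*}

For $t \neq 0$, we make the following substitution on both of $U$ and $D$,
\begin{align*}
u'=tu, \qquad v'=\eta u+t^{-1}v.
\end{align*}
Then $v=tv'-\eta u'$, and (\ref{glue}) becomes
\begin{align*}
u'_D=u'_U+t\xi\,(tv'_U-\eta u'_U), \qquad
v'_D=v'_U+\eta\xi\,(tv'_U-\eta u'_U).
\end{align*}
This is (\ref{glue:t}). Therefore $N_t \cong N$ for all $t \neq 0$.

For $t=0$, the coordinate $u'$ is globally defined. It gives a surjection
$a \colon N_0 \to \oO_C$ with kernel $\omega_C$, and $(N_0, \ell)$ is of K3
type. We may take $e$ to be $(1, \rho)$ on $U$, which is
$(1, \rho-\xi\eta^2)$ on $D$. By (\ref{lambda}) and (\ref{rho}), we have
$\lambda_i=1$ for all $i$. Hence $(N_0, \ell)$ is $\gamma$-rigid by
Proposition~\ref{prop:K3}. By Lemma~\ref{lem:open}, so is $(N_t, \ell)$ for
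small $t \neq 0$, and the isomorphism $N_t \cong N$ gives the desired framing.
\end{proof}

\section{Plane curves on the quintic 3-fold}
In this section, we realize the framings of Theorem~\ref{thm:degen} on
quintic 3-folds.

\subsection{Quintics containing a given plane curve}
Let $\Pi=\{x_3=x_4=0\} \subset \PP^4$, and let $F_0(x_0, x_1, x_2)$ be a
quintic form which defines a nodal rational curve $C \subset \Pi$, possibly
reducible. We denote by $\mathbb{A}(F_0)$ the affine space of quintic forms
on $\PP^4$ which restrict to $F_0$. It has dimension $126-21=105$.

\begin{prop}\label{prop:fixed}
For each cycle $\gamma$ on $C$, there is a dense Zariski open subset of
$\mathbb{A}(F_0)$ on which $X=\{F=0\}$ is smooth and $C \subset X$ is
$\gamma$-rigid.
\end{prop}
\begin{proof}
We write
\begin{align*}
F=F_0+x_3Q_3+x_4Q_4,
\end{align*}
with quartic forms $Q_3$, $Q_4$. The curve $C$ is cut out in $X$ by $x_3$ and
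$x_4$, so its normal bundle is $N=\oO_C(1)^{\oplus 2}$ for every $F$. On $X$
we have $x_3Q_3+x_4Q_4=-F_0$, which vanishes to order two at each node $\nu$.
By (\ref{framing}), the framing is given by
\begin{align}\label{frame:F}
\ell_{\nu}=Q_3(\nu)x_3+Q_4(\nu)x_4,
\end{align}
after trivializing $\oO(1)$ at $\nu$. The quintic $X$ is smooth at $\nu$
exactly when (\ref{frame:F}) is non-zero.

We claim that the nodes impose independent conditions on quartics. Let
$\mathfrak{m} \subset \oO_C$ be their ideal and $\mu \colon C^{\dag} \to C$
the normalization. We have $\omega_C=\oO_C(2)$ and
$\mathfrak{m}\,\omega_C=\mu_{\ast}\omega_{C^{\dag}}$, hence
\begin{align*}
H^1(C, \mathfrak{m}(4))
=H^1(C^{\dag}, \omega_{C^{\dag}} \otimes \mu^{\ast}\oO_C(2))=0.
\end{align*}
Every section of $\oO_C(4)$ comes from a quartic form, so the claim follows.
Therefore (\ref{frame:F}) is a surjective affine linear map from
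$\mathbb{A}(F_0)$ to $\prod_{\nu}N|_{\nu}^{\vee}$. In particular a general
$X$ is smooth along $C$, and it is smooth elsewhere by Bertini's theorem.

Now $\det N \cong \omega_C$ and $h^0(N)=6=g$. Two linear forms on $\Pi$ whose
common zero is not on $C$ give a nowhere vanishing section of $N$. By
Theorem~\ref{thm:degen} and Proposition~\ref{prop:criterion}, the set of $F$
for which $X$ is smooth and $C$ is $\gamma$-rigid contains a non-empty
analytic open subset. This set is constructible by Lemma~\ref{lem:const}, so
it contains a dense Zariski open subset.
\end{proof}

\subsection{Very general quintics}
Let $\mathcal{I}$ be the variety of pairs $(\Pi, F)$, where $F$ is a quintic
form defining a smooth 3-fold and $\Pi$ is a plane on which $F$ cuts out an
irreducible curve with six nodes. Such curves in a fixed plane form an
irreducible family of dimension $17-3=14$, as they are the images of general
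maps $\PP^1 \to \PP^2$ of degree five. Hence the pairs $(\Pi, F|_{\Pi})$ form
an irreducible variety of dimension $6+15=21$, and $\mathcal{I}$ is
irreducible of dimension $21+105=126$. This is also the dimension of the
space of quintic forms.

\begin{thm}\label{thm:quintic}
On a very general quintic 3-fold, every Vainsencher curve is $0$-super rigid.
\end{thm}
\begin{proof}
A smooth quintic contains no plane, so its Vainsencher curves correspond to
the points of $\mathcal{I}$ lying over its equation. For $k \ge 1$, let
$\mathcal{I}_k \subset \mathcal{I}$ be the locus where the plane section $C$
is not $k[C]$-rigid. It is constructible by Lemma~\ref{lem:const}. By
Proposition~\ref{prop:fixed}, its fiber over each $(\Pi, F|_{\Pi})$ has
dimension at most $104$. Hence $\dim \mathcal{I}_k \le 125$, and the closure
of its image in the space of quintic forms is a proper subset. Any smooth
quintic outside these countably many subsets has the desired property.
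\end{proof}

\section{Applications}\label{sec:apply}
In this section, we use Theorem~\ref{thm:quintic} to define and compute the
corrections to the instanton numbers.

\subsection{Contributions of super rigid curves}
We recall Siebert's formula~\cite[Theorem~4.6]{Sie}. Let $M$ be a closed
substack of a smooth Deligne-Mumford stack $Y$. Fulton's class
$c_F(M)=c(T_Y) \cap s(M, Y)$ depends only on $M$. If $M$ has a perfect
obstruction theory of virtual dimension zero with a global resolution, and
$T^{\rm vir} \in K^0(M)$ is its virtual tangent bundle, then
\begin{align}\label{Siebert}
[M]^{\rm vir}=\left\{ c(T^{\rm vir})^{-1} \cap c_F(M) \right\}_0.
\end{align}

Let $C$ be a nodal rational curve and $M=\M(C, \gamma)$, which embeds into
the smooth stack of genus zero stable maps to a projective space. Let $\pi$
be the projection from the universal curve, and $f$ the universal map. We
define
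\begin{align}\label{def:GW}
\GW(C, \gamma)=\int_{M}
c\left( \mathbf{R}\pi_{\ast}\mathbf{R}\mathcal{H}om(\Omega_{\pi}, \oO) \right)
\cap c_F(M).
\end{align}

\begin{lem}\label{lem:intrinsic}
Suppose that $C \subset X$ is $\gamma$-rigid and $\omega_X|_C$ is trivial.
Then the virtual class of $\M(X, \beta)$, restricted to the open and closed
substack $\M(C, \gamma)$, has degree $\GW(C, \gamma)$.
\end{lem}
\begin{proof}
The virtual tangent bundle is
\begin{align*}
\mathbf{R}\pi_{\ast}f^{\ast}T_X
-\mathbf{R}\pi_{\ast}\mathbf{R}\mathcal{H}om(\Omega_{\pi}, \oO).
\end{align*}
A class in $K^0(C)$ is determined by its rank and determinant, so
$[T_X|_C]=3[\oO_C]$. Hence the first term is $3[\oO_M]$, and the lemma
follows from (\ref{Siebert}).
\end{proof}

As in (\ref{instanton}), we define the numbers $m(C, \gamma)$ by
\begin{align}\label{def:m}
\GW(C, \gamma)=\sum_{j|\gamma} \frac{1}{j^3}\, m(C, \gamma/j).
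\end{align}

\subsection{Reduction to trees of $\PP^1$}\label{subsec:trees}
Let $\widetilde{C} \to C$ be the universal cover, which is a possibly
infinite tree of $\PP^1$. The group $G=\pi_1(C)$ is free and acts freely on
the set of the components of $\widetilde{C}$. Having no torsion, it also acts
freely on the set of cycles $\widetilde{\gamma}$ with finite support. We
denote the support by $C_{\widetilde{\gamma}}$.

\begin{prop}\label{prop:trees}
We have the formula
\begin{align*}
m(C, \gamma)=\sum_{\widetilde{\gamma}}
m(C_{\widetilde{\gamma}}, \widetilde{\gamma}),
\end{align*}
where $\widetilde{\gamma}$ runs over the $G$-orbits of cycles on
$\widetilde{C}$ which have connected support and push forward to $\gamma$.
\end{prop}
\begin{proof}
We show that the natural morphism
\begin{align}\label{cover}
\coprod_{\widetilde{\gamma}} \M(C_{\widetilde{\gamma}}, \widetilde{\gamma})
\to \M(C, \gamma)
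\end{align}
is an isomorphism. The domain of $f \in \M(C, \gamma)$ is simply connected,
so $f$ has a lift to $\widetilde{C}$, unique up to $G$. Since $G$ acts freely
on cycles, (\ref{cover}) is bijective on points and on automorphism groups.

The cover is \'etale, so a deformation of $f$ over an Artin algebra induces a
unique deformation of its lift. It remains to see that the latter factors
through $C_{\widetilde{\gamma}}$. This only needs checking near a node where
$C_{\widetilde{\gamma}}$ meets another component. We may assume that this
component is the negative branch. Then $r^{-}(Z)=0$ for all the clusters over
the node, and Lemma~\ref{lem:key} (ii) applies.

Thus (\ref{cover}) is an isomorphism, and it identifies the universal curves.
By (\ref{def:GW}), the desired formula holds with $\GW$ in place of $m$. The
formula for $m$ follows from (\ref{def:m}) by M\"obius inversion.
\end{proof}

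Part (ii) of the next lemma is the computation of~\cite[Section~2]{BKL},
combined with Corollary~\ref{cor:K3}.

\begin{lem}\label{lem:ADE}
Let $C$ be a tree of $\PP^1$.

(i) If all the coefficients of $\gamma$ are one, then $m(C, \gamma)=1$.

(ii) If the dual graph of $C$ is of ADE type, then $m(C, \gamma)=1$ when
$\gamma$ is a positive root, and $m(C, \gamma)=0$ otherwise.
\end{lem}
\begin{proof}
(i) A maximal connected contracted subcurve of a stable map meets at least
three non-contracted components. This cannot happen in the class $\gamma$, so
the map is an isomorphism, and so are its deformations. Hence $\M(C, \gamma)$
is a reduced point.

(ii) The curve $C$ is the exceptional curve of the minimal resolution $S$ of
an ADE singularity. Let $\mathcal{S} \to \mathfrak{h}$ be the simultaneous
resolution of the versal deformation over the Cartan subalgebra.
(cf.~\cite{KM}.) Compact curves occur only over the root hyperplanes. Over a
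general point of such a hyperplane there is exactly one. It is a $\PP^1$ in
the class of the corresponding positive root, and in the 3-fold over a
transversal line its normal bundle is $\oO(-1)^{\oplus 2}$.

Let $X_h$ be the 3-fold over the line $\CC h$, for $h \in \mathfrak{h}$. The
class $\lambda_i$ of $C \subset S \subset X_h$ is the first order obstruction
to deforming $C_i$ in the direction $h$. As a function of $h$, it is a
non-zero multiple of the $i$-th simple root. So for a general $h$ we have
$\sum k_i\lambda_i \neq 0$, and $C$ contains all the compact curves of $X_h$.
By Corollary~\ref{cor:K3} and Lemma~\ref{lem:intrinsic}, $\GW(C, \gamma)$ is
the Gromov-Witten invariant of $X_h$ in the class $\gamma$.

Now we translate the line to a general parallel line. The moduli of stable
maps is proper over the translation parameter, so the invariant does not
change. The new 3-fold contains one $(-1, -1)$-curve for each positive root,
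and they are disjoint. The $j$-fold covers of each contribute $1/j^3$ by the
Aspinwall-Morrison formula~\cite[Section~9.2]{CK}.
\end{proof}

\subsection{Corrections to the instanton numbers}
\begin{thm}\label{thm:numbers}
Let $X$ be a very general quintic 3-fold and $C \subset X$ a Vainsencher
curve. Then $\M(C, k[C])$ is open and closed in $\M(X, 5k)$, with virtual
degree $\sum_{j|k} m_{k/j}/j^3$, where $m_k=m(C, k[C])$ does not depend on
$X$ and $C$. We have
\begin{align*}
m_1=1, \quad m_2=6, \quad m_3=66, \quad m_4=946, \quad m_5=15961.
\end{align*}
\end{thm}
\begin{proof}
The statement on the virtual degree follows from Theorem~\ref{thm:quintic}
and Lemma~\ref{lem:intrinsic}. We may assume that the coefficients of the
equation of $X$ are algebraically independent over $\mathbb{Q}$. Then
$(X, C)$ is a generic point of $\mathcal{I}$, which is defined over
$\mathbb{Q}$ and is irreducible of dimension $126$. Two such points differ by
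an automorphism of the field $\CC$, and this does not change (\ref{def:GW}).
So $m_k$ is independent of $X$ and $C$.

The dual graph of $\widetilde{C}$ is the $12$-valent tree, and $G$ acts
simply transitively on its vertices. The subtrees containing a given vertex
are counted, according to their numbers of vertices, by the series
$q(1+b)^{12}$, where $b=q(1+b)^{11}$. By Lagrange inversion, the number of
$G$-orbits of subtrees with $k \ge 2$ vertices is
\begin{align*}
\frac{12}{k(k-1)}\binom{11k}{k-2}.
\end{align*}
For $k=2, 3, 4, 5$ this is $6$, $66$, $946$, $15741$. By
Lemma~\ref{lem:ADE} (i), each of these orbits contributes one to the sum in
Proposition~\ref{prop:trees}.

A non-reduced cycle of degree at most five has at most four components. If
its support is connected, it is of type $A$ or $D_4$. By
Lemma~\ref{lem:ADE} (ii), the only such cycle which contributes is the
highest root of $D_4$, whose degree is five. There are $\binom{12}{3}=220$
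orbits of these, so $m_5=15741+220$.
\end{proof}

The value $m_2=6$ agrees with Pandharipande's correction
in~\cite[Section~9.2]{CK}.

\subsection{Numbers of rational curves}
The strong form of the Clemens conjecture predicts that a very general
quintic $X$ satisfies the following condition for all $d$:
\begin{itemize}
\item[$(\mathrm{C}_d)$] Every connected reduced curve on $X$ of degree at
most $d$, all of whose components are rational, is either a smooth rational
curve with normal bundle $\oO(-1)^{\oplus 2}$ or a Vainsencher curve.
\end{itemize}
This condition is proved for $d \le 9$ by Johnsen-Kleiman~\cite{JK}, and for
$d=10, 11$ by Cotterill~\cite{Cot1}, \cite{Cot2}. A smooth rational curve
with normal bundle $\oO(-1)^{\oplus 2}$ is $0$-super rigid by
Proposition~\ref{prop:criterion}. So Theorem~\ref{thm:quintic} gives the
following:

\begin{cor}\label{cor:eleven}
Let $X$ be a very general quintic, and $f$ a non-constant genus zero stable
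map to $X$ whose reduced image $C$ has degree at most $11$. Then every
deformation of $f$ over a connected base factors through $C$.
\end{cor}

\begin{cor}\label{cor:count}
Suppose that a very general quintic $X$ satisfies $(\mathrm{C}_d)$. Then we
have the isomorphism of stacks
\begin{align*}
\M(X, d) \cong \coprod_{k \deg C=d} \M(C, k[C]),
\end{align*}
where $C$ runs over the irreducible rational curves on $X$. The number of
these curves of degree $d$ is $n_d-17601000\, m_{d/5}$ if $d$ is a multiple
of five with $d \ge 10$, and it is $n_d$ otherwise.
\end{cor}
\begin{proof}
By $(\mathrm{C}_d)$, the substacks on the right cover $\M(X, d)$. They are
disjoint, and they are open by Theorem~\ref{thm:quintic}, so there are
finitely many of them. The same holds for all the divisors of $d$. By
Lemma~\ref{lem:intrinsic}, we obtain
\begin{align*}
n_d=\sum_{k \deg C=d} m(C, k[C]).
\end{align*}
Each term with $k=1$ is one. The terms with $k \ge 2$ vanish for smooth $C$
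by Lemma~\ref{lem:ADE} (ii), and are equal to $m_k$ for Vainsencher curves.
\end{proof}

\section{Deformations near a cluster}\label{sec:trace}
It remains to prove Lemma~\ref{lem:key}. We use the notation of
Subsection~\ref{subsec:cluster}. The idea is to project $W_A$ to a disc, and
to look at the pole of the trace of $\phi$.

\subsection{Projection to a disc}
We take $W$ to be the connected component containing $Z$ of the preimage of
$\{xy=0, \ |x+y|<\delta\}$, for small $\delta>0$. Let $\Delta$ be the disc of
radius $\delta$. The function $w=\phi+\psi$ defines a proper morphism
\begin{align*}
w \colon W_A \to \Delta_A=\Delta \times \Spec A.
\end{align*}
Over the punctured disc it is finite and \'etale, and its source is the
disjoint union of two open subspaces $W_A^{+}$, $W_A^{-}$, lying over the
positive and the negative branch. They have degrees $r^{+}(Z)$, $r^{-}(Z)$.
The function $\phi$ is invertible on $W_A^{+}$, and $\psi$ is invertible on
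$W_A^{-}$.

\begin{lem}\label{lem:free}
The sheaf $w_{\ast}\oO_{W_A}$ is locally free on $\Delta_A$.
\end{lem}
\begin{proof}
The curve $W$ is a tree of discs and copies of $\PP^1$, and so are the
preimages of smaller discs around the origin. Hence $R^1w_{\ast}\oO_W=0$. A
function on $W$ is constant along $Z$, so it is zero if it vanishes on the
legs. Therefore $w_{\ast}\oO_W$ is torsion free, hence locally free on
$\Delta$. Since $W_A$ is flat over $A$, the vanishing of $R^1w_{\ast}\oO_W$
implies that $w_{\ast}\oO_{W_A}$ is flat over $A$ and restricts to
$w_{\ast}\oO_W$. So it is locally free.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}
\begin{proof}
(i) On $W_A^{+}$ we have $\psi=\epsilon\sigma/\phi$. As $\epsilon^2=0$, this
is equal to $\epsilon\sigma/w$. Arguing in the same way on $W_A^{-}$, we
obtain
\begin{align*}
\phi|_{W_A^{+}}=w-\frac{\epsilon\sigma}{w}, \qquad
\phi|_{W_A^{-}}=\frac{\epsilon\sigma}{w}.
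\end{align*}
Let $\sigma^{\pm}$ be the traces of $\sigma$ from the legs over the two
branches to $\Delta$. They are holomorphic, and
$\sigma^{\pm}(0)=r^{\pm}(Z)\sigma(Z)$. On the punctured disc, we have
\begin{align}\label{trace}
\Tr(\phi)=r^{+}(Z)\, w-\epsilon\, \frac{\sigma^{+}-\sigma^{-}}{w}.
\end{align}
By Lemma~\ref{lem:free}, the left hand side is the trace of an endomorphism
of a vector bundle on $\Delta_A$, so it has no pole at the origin. The
coefficient of $w^{-1}$ in (\ref{trace}) is $-\epsilon\, \iota(Z)\sigma(Z)$,
hence $\iota(Z)\sigma(Z)=0$.

(ii) Here $W_A^{-}$ is empty, and $\psi$ vanishes on $W_A^{+}$. So $\psi$ is
a section of the locally free sheaf $w_{\ast}\oO_{W_A}$ which vanishes on the
punctured disc. Therefore $\psi=0$.
\end{proof}

\end{document}
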